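\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Free energy surfaces in temperature and density from an optimal
number of canonical Monte Carlo samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a reweighting method that determines the Helmholtz free energy $F$
of $N$ particles over a whole region of temperatures and densities, with all
differences of $F/k_BT$ correct to within $\epsilon$, from
$O(N\ln^2N/\epsilon^2)$ independent canonical configurations. The bound is
rigorous, needs no series expansion in the volume, and holds in the presence
of phase transitions. We prove that no method which treats the density of
states as unknown can guarantee a smaller order, and that order
$N^2/\epsilon^2$ is needed when the simulated states are fixed in advance.
The hypotheses are verified for the Lennard-Jones fluid and for a wide class
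of other pair potentials.
\end{abstract}

\maketitle

\section{Introduction}

Reweighting is the standard way of obtaining the thermodynamics of a
continuum of states from a finite set of simulations. Its usual forms are
the multiple histogram method \cite{FS89} and the multistate Bennett
acceptance ratio (MBAR) \cite{SC08}. Ferreira and Barroso \cite{FB00}
extended the former to canonical simulations at different volumes by
rescaling the coordinates. For a general potential they use a truncated
Taylor series in the volume, and they give no error bound or rule for
choosing the simulated states. Later work introduced more general coordinate
maps \cite{mapping} and adaptive choices of the states \cite{adaptive}.
Central limit theorems are available \cite{Li22}, and uniform consistency
over a multidimensional parameter domain has been proved \cite{PSW26}. These
results concern a given system as the sampling effort grows. They do not
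determine how much sampling a system of $N$ particles requires.

Here we answer this question for the free energy as a function of both
temperature and density. We construct a method that obtains the entire
surface from $O(N\ln^2N/\epsilon^2)$ configurations, where $\epsilon$ is the
error in the total, not the per particle, reduced free energy. The Taylor
series is replaced by an exact convexity property, which also holds for
nonanalytic potentials. We then prove a lower bound of the same order,
logarithms included, and a lower bound of order $N^2/\epsilon^2$ for every
method that fixes its states beforehand. The latter applies to the procedure
of Ref.~\cite{FB00} and to MBAR on any preassigned grid.

The closest earlier results concern a single parameter that multiplies the
energy. Following work on adaptive cooling schedules \cite{cooling}, Harris
and Kolmogorov \cite{HK24} obtained the partition function at all
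temperatures in an interval from a number of samples which, for an extensive
system, is $O(N\ln N/\epsilon^2)$. Guo \textit{et al.} \cite{Guo26} recently
showed that a single ratio of partition functions can be had at this cost
without adaptivity, and that this is optimal in their setting. One can cover
a plane by repeating such a calculation on isochores a distance $\epsilon/N$
apart, but the cost is then of order $N^2$ or more. We find that the second
parameter needs to add only logarithmic factors and that, unlike the case of
one parameter, adaptivity is essential.

\section{The Method}
\label{method}

We take $N$ particles in a periodic cubic box of volume $V=Nv$. Let $x$
stand for their coordinates divided by the side of the box, and let
$E(x,\lambda)$ be the potential energy when $\ln v=\lambda$. The ideal gas
part of the free energy is known, so we study the excess part, defined by
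$e^{-\beta F}=\int e^{-\beta E}dx$. We want $\beta F$ on a compact set of
positive values of $\beta$ and $v$.

Two properties are assumed, and both are verified in Sec.~\ref{appl}. First,
$E$ is continuous in $\lambda$, and there are known constants $k>0$ and $B$,
independent of $N$, such that
\begin{equation}
\frac{\partial^2E}{\partial\lambda^2}\le k^2(E+BN).
\label{hyp}
\end{equation}
This is meant in the sense of distributions, so the slope of $E$ may jump
downwards. Second, $|\beta F|/N$ has a known bound, independent of $N$, on
every compact set of states.

For the Lennard-Jones potential $\beta E$ is linear in the two variables
$\beta v^{-4}$ and $\beta v^{-2}$. In general linearity is lost, but
Eq.~(\ref{hyp}) allows us to keep convexity. Put $W=E+BN$ and
\begin{equation}
\theta=(\theta^{(1)},\theta^{(2)})=(\beta v^{-k},\beta v^{k}),
\qquad \ell_\theta(x)=-\beta W(x,\lambda).
\end{equation}
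Regard $A=e^{k\lambda}W$ as a function of
$t=e^{2k\lambda}=\theta^{(2)}/\theta^{(1)}$. With primes denoting derivatives
in $\lambda$,
\begin{equation}
\frac{dA}{dt}=\frac{e^{-k\lambda}}{2k}(kW+W'),\qquad
\frac{d^2A}{dt^2}=\frac{e^{-3k\lambda}}{4k^2}(W''-k^2W)\le0 .
\end{equation}
Thus $\beta W=\theta^{(1)}A(\theta^{(2)}/\theta^{(1)})$ is the perspective of
a concave function, and $\ell_\theta(x)$ is convex in $\theta$ for every
configuration. Its gradient,
\begin{equation}
g_\theta(x)=-\tfrac12\left(v^{k}(W-W'/k),\;v^{-k}(W+W'/k)\right),
\end{equation}
involves only the energy and the virial. At a kink we use the right
derivative, which gives a subgradient. We write
\begin{equation}
\phi(\theta)=\ln\int e^{\ell_\theta(x)}\,d\nu(x),\qquad
p_\theta=e^{\ell_\theta-\phi(\theta)},
\end{equation}
with $d\nu=dx$. Then $p_\theta$ is the canonical distribution, and
$\phi=-\beta F-\beta BN$ is convex by H\"older's inequality.

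We rescale and shift $\theta$, rescaling $g$ accordingly, so that the states
of interest lie in $Q=[1,w-1]^2$ while all of $[-2,w+2]^2$ corresponds to
positive $\beta$ and $v$. Here $w\ge3$ is an integer independent of $N$.
Simulations will be made in $D=[0,w]^2$. Since $\phi$ is convex and of order
$N$ on the largest square,
\begin{equation}
|\phi(\theta)-\phi(\theta')|\le L|\theta-\theta'|
\quad\text{on }[-1,w+1]^2,
\label{lip}
\end{equation}
with a known $L\ge2$ proportional to $N$. From now on we use only the
convexity of $\ell_\theta$ and Eq.~(\ref{lip}). The measure $\nu$ can be
arbitrary.

A sample is a configuration drawn afresh from $p_\theta$ at a state of our
choice. We call an estimate $\hat\phi$ accurate if
\begin{equation}
\bigl|[\hat\phi(\theta)-\hat\phi(\theta')]-[\phi(\theta)-\phi(\theta')]\bigr|
\le\epsilon\quad\text{for all }\theta,\theta'\in Q .
\label{acc}
\end{equation}
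We shall prove that, for $0<\epsilon\le1$ and $0<\delta\le1/4$, \emph{an
accurate estimate is obtained with probability at least $1-\delta$ from}
\begin{equation}
M\le C_w\,\frac{L}{\epsilon^2}
\left(\ln L\,\ln\frac{L}{\delta}+\ln\frac1\epsilon\right)
\label{main}
\end{equation}
\emph{samples, where $C_w$ depends only on $w$.} The last term can be dropped
when $\epsilon\ge e^{-\ln^2L}$, a range that is understood whenever we quote
the order $N\ln^2N/\epsilon^2$. The method has three stages. It places the
simulated states, estimates their free energies, and reweights to all other
states.

We begin with the placement. Let $n=\lceil\sqrt{2L}\,\rceil$, and let $y_i$,
$1\le i\le R=(wn+1)^2$, be the nodes of the square grid of spacing $1/n$ in
$D$. To each node we attach a state $\theta_i\in D$ such that
\begin{equation}
\psi_i(\theta_i)\le\min_D\psi_i+\tfrac12,\qquad
\psi_i(\theta)=\phi(\theta)+n^2|\theta-y_i|^2 .
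\label{prox}
\end{equation}
An exact interior minimum satisfies $y_i=\theta_i+\nabla\phi(\theta_i)/2n^2$,
so the states crowd together where energy or pressure vary rapidly. This is
Moreau's proximal map \cite{Moreau65}, used much as nearest points are used
in Dudley's approximation of convex bodies \cite{Dudley74}. We derive the
consequences of Eq.~(\ref{prox}) before showing how to achieve it. A
subscript $i$ on $\phi$, $\ell$ or $p$ refers to $\theta_i$.

Let $t_j\ge0$ be weights of sum one on the corners of a grid cell. Denote the
corresponding means by a bar, and put
$\mathrm{var}(y)=\sum_jt_j|y_j-\bar y|^2$. We have
$\sum_jt_j|\bar\theta-y_j|^2=|\bar\theta-\bar y|^2+\mathrm{var}(y)$ and
$\sum_jt_j|\theta_j-y_j|^2=|\bar\theta-\bar y|^2+\mathrm{var}(\theta-y)$.
Averaging the inequalities $\psi_j(\theta_j)\le\psi_j(\bar\theta)+1/2$
therefore gives
\begin{equation}
0\le\sum_jt_j\phi_j-\phi(\bar\theta)
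\le\tfrac12+n^2\,\mathrm{var}(y)-n^2\,\mathrm{var}(\theta-y)\le1 ,
\label{gap}
\end{equation}
because $\phi$ is convex and $\mathrm{var}(y)\le1/2n^2$. Since
$\ell_{\bar\theta}\le\sum_jt_j\ell_j$, it follows that for every
configuration
\begin{equation}
p_{\bar\theta}\le e\prod_jp_j^{\,t_j}\le e\sum_jt_jp_j .
\label{dom}
\end{equation}

Every state in $Q$ is such a mean $\bar\theta$. Indeed,
$\psi_i(\theta_i)\le\psi_i(y_i)+1/2$ shows that $d=|\theta_i-y_i|$ obeys
$2Ld^2\le Ld+1/2$, whence $d<1$. Cut each cell into two triangles, and extend
$y_i\mapsto\theta_i$ to a map $\Theta$ that is affine on each triangle. Then
$|\Theta(y)-y|<1$. For $\theta\in Q$ the continuous map
$y\mapsto\theta+y-\Theta(y)$ sends $D$ into itself, so Brouwer's theorem
gives a point with $\Theta(y)=\theta$. Thus three of the simulated
distributions dominate $p_\theta$ as in Eq.~(\ref{dom}).

For nearest neighbors $i$ and $j$ take $t_i=t_j=1/2$. Integrating
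Eq.~(\ref{dom}) gives $\int\sqrt{p_ip_j}\,d\nu\ge1/e$. Writing $p_ip_j$ as
the product of the minimum and the maximum and using the Schwarz inequality,
we obtain
\begin{equation}
\int\min(p_i,p_j)\,d\nu\ge\tfrac12e^{-2}.
\label{overlap}
\end{equation}
The placement also supplies a first guess for $\Delta_{ij}=\phi_j-\phi_i$.
Consider the affine function $b(y)=n^2(|\theta_i-y|^2-|\theta_j-y|^2)$.
Equation (\ref{prox}) for $i$ and for $j$ gives
$b(y_i)-1/2\le\Delta_{ij}\le b(y_j)+1/2$, and
$b(y_j)-b(y_i)\le2n|\theta_j-\theta_i|$. Equation (\ref{gap}), with
$\mathrm{var}(y)=1/4n^2$, gives $n^2|\theta_j-\theta_i-(y_j-y_i)|^2\le3$, so
that $n|\theta_j-\theta_i|\le1+\sqrt3$. The known number
$c_{ij}=[b(y_i)+b(y_j)]/2=-c_{ji}$ thus satisfies
\begin{equation}
|\Delta_{ij}-c_{ij}|\le\tfrac32+\sqrt3 .
\label{guess}
\end{equation}

We now show how to find $\theta_i$ without knowing any value of $\phi$.
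Convexity gives $g_z\cdot(\theta-z)\le\ell_\theta-\ell_z$, and hence
$\langle e^{g_z\cdot(\theta-z)}\rangle_z\le e^{\phi(\theta)-\phi(z)}$. If
$\hat g$ is the mean of $g_z$ over $m_1$ samples at the state $z$, Markov's
inequality shows that for each fixed $\theta$
\begin{equation}
\hat g\cdot(\theta-z)\le\phi(\theta)-\phi(z)+\tfrac14
\label{subg}
\end{equation}
except with probability $e^{-m_1/4}$. This is true however large the
fluctuations of energy and virial may be.

Start from the polygon $\Pi_1=D$ and make $J=\lceil4\ln(20R)\rceil$ steps. In
step $s$ measure $\hat g_s$ at the centroid $z_s$ of $\Pi_s$, and set
\begin{equation}
G_s=\hat g_s+2n^2(z_s-y_i),\qquad
\Pi_{s+1}=\{\theta\in\Pi_s:\ G_s\cdot(\theta-z_s)\le0\}.
\end{equation}
Let $\theta^*$ minimize $\psi_i$ on $D$, and choose
$m_1=\lceil4\ln(20RJ/\delta)\rceil$. With probability at least $1-\delta/4$,
Eq.~(\ref{subg}) holds for all nodes and steps at the five points $\theta^*$,
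$z_s\pm(1,0)$ and $z_s\pm(0,1)$. The first point, together with the convexity
of the quadratic term, gives
\begin{equation}
\psi_i(z_s)-\psi_i(\theta^*)\le G_s\cdot(z_s-\theta^*)+\tfrac14 .
\label{cut}
\end{equation}
The other four bound each component of $\hat g_s$ by $L+1/4$ in absolute
value, so that $|G_s|\le\sqrt2(L+1/4)+2\sqrt2\,wn^2\le4wn^2$.

Suppose some $\theta\in D$ had $G_s\cdot(z_s-\theta)>1/4$ for all $s$. Then
no $G_s$ would vanish, and $\Pi_{J+1}$ would contain all points of $D$ within
$1/(16wn^2)$ of $\theta$. These cover an area of at least $\pi/(1024w^2n^4)$.
But a line through the centroid of a planar convex body leaves at most $5/9$
of the area on either side \cite{Grunbaum60}. The area of $\Pi_{J+1}$ is
therefore at most $w^2(5/9)^J\le w^2(20R)^{-2}\le1/(400w^2n^4)$, a
contradiction. By the minimax theorem there are then weights $\omega_s\ge0$
of sum one such that
\begin{equation}
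\sum_s\omega_s\,G_s\cdot(z_s-\theta)\le\tfrac14
\quad\text{for all }\theta\in D .
\end{equation}
These weights form an accuracy certificate in the sense of
Ref.~\cite{NOR10}. They are found by a small linear program, since only the
four corners of $D$ need be checked. We take $\theta_i=\sum_s\omega_sz_s$.
Averaging Eq.~(\ref{cut}) and using the convexity of $\psi_i$ proves
Eq.~(\ref{prox}). We condition on this outcome in what follows.

The second stage estimates the $\phi_i$. For nearest neighbors, accept a
sample from $p_i$ with probability $\min(1,e^{\ell_j-\ell_i-c_{ij}})$. The
acceptance rate is $a_{ij}=\int\min(p_i,e^{\Delta_{ij}-c_{ij}}p_j)\,d\nu$.
Equations (\ref{overlap}) and (\ref{guess}) give $a_{ij}\ge e^{-6}$, and
exchanging $i$ and $j$ gives Bennett's identity \cite{Bennett76},
\begin{equation}
\Delta_{ij}=c_{ij}+\ln a_{ij}-\ln a_{ji}.
\end{equation}
The logarithm of a measured frequency is biased, and such biases could add up
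along the $O(\sqrt N)$ links that separate distant states. We therefore use
inverse binomial sampling \cite{IBS}. If $r$ samples are rejected before the
first acceptance, let $Y=\sum_{l=1}^r1/l$. For an acceptance rate $a$ its
mean is $\mu=\sum_{l\ge1}(1-a)^l/l=-\ln a\le6$. From
$e^{s/l}\le1+(e^s-1)/l$ and the binomial series,
\begin{equation}
\langle e^{sY}\rangle\le\sum_{r\ge0}a(1-a)^r\prod_{l=1}^r\frac{l+e^s-1}{l}
=a^{1-e^s}.
\end{equation}
Hence $\ln\langle e^{s(Y-\mu)}\rangle\le\mu(e^s-1-s)\le6s^2$ for $|s|\le1$.
We average $m_2$ values of $Y$ in each direction of each link and form
\begin{equation}
\hat\Delta_{ij}=c_{ij}-\bar Y_{ij}+\bar Y_{ji}.
\end{equation}
These estimates are independent and exactly unbiased.

Let $f_i$ minimize $\sum(f_j-f_i-\hat\Delta_{ij})^2$, summed over the links,
with $f_1=0$ at the corner $y_1=(0,0)$. The normal equations are Kirchhoff's
equations for a grid of unit resistors \cite{BH09}. The error
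$\xi_i=f_i-(\phi_i-\phi_1)$ is thus
$\sum I_{jl}(\hat\Delta_{jl}-\Delta_{jl})$, where $I$ is the unit current
from node $1$ to node $i$. We have $|I_{jl}|\le1$, and $\sum I_{jl}^2$ is the
effective resistance between the two nodes. Effective resistance obeys the
triangle inequality, and between opposite corners of a square of $l\times l$
nodes it is at most $2\ln l$ \cite{LP17}. Any node is reached from the corner
by two diagonal moves and at most one link, so
$\sum I_{jl}^2\le\Lambda=1+2\ln R$. Consequently
$\ln\langle e^{s\xi_i}\rangle\le12\Lambda s^2/m_2$ for $|s|\le m_2$. With
$\eta=\epsilon/6$ and $s=\pm\eta m_2/24\Lambda$, Markov's inequality gives
\begin{equation}
\Pr(|\xi_i|>\eta)\le2\exp\left(-\frac{m_2\eta^2}{48\Lambda}\right).
\end{equation}
We choose $m_2=\lceil48\Lambda\eta^{-2}\ln(8R/\delta)\rceil$. Then
$|\xi_i|\le\eta$ for all $i$, except with probability $\delta/4$. Fewer than
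$4Rm_2$ acceptances are needed in all. We stop if $\lceil8e^6Rm_2\rceil$
samples do not provide them, which by the Chernoff bound \cite{BLM13} has
probability at most $e^{-Rm_2}\le\delta/4$.

In the third stage we draw $m_3$ new samples $x_{is}$ at each $\theta_i$.
Cover $Q$ by a square mesh of spacing at most $\eta/L$, with at most
$(wL/\eta)^2$ points. For each mesh point $\theta$ choose beforehand a set
$S$ of nodes that contains the three dominating it in Eq.~(\ref{dom}), and
define
\begin{equation}
e^{\hat\phi(\theta)}=\frac1{m_3}\sum_{i\in S}\sum_{s=1}^{m_3}
\frac{e^{\ell_\theta(x_{is})}}{\sum_{l\in S}e^{\ell_l(x_{is})-f_l}} .
\label{mh}
\end{equation}
Any other state is given the value at the nearest mesh point. When $S$
contains all nodes this is the multiple histogram formula of
Ref.~\cite{FB00}, with our $f_l$ in place of the self-consistent free
energies. When $S$ has three nodes, one value of $\hat\phi$ takes only
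$O(m_3)$ energy evaluations.

Replacing each $f_l$ by $\phi_l-\phi_1$ changes $\hat\phi$ by at most $\eta$.
After this replacement the right side of Eq.~(\ref{mh}) is
$e^{\phi(\theta)-\phi_1}X$, where
\begin{equation}
X=\frac1{m_3}\sum_{i\in S}\sum_{s=1}^{m_3}
\frac{p_\theta(x_{is})}{\sum_{l\in S}p_l(x_{is})} .
\end{equation}
The mean of $X$ is one. By Eq.~(\ref{dom}) its independent terms lie in
$[0,e/m_3]$. The Chernoff bound gives
$\Pr(|X-1|>\eta/2)\le2e^{-m_3\eta^2/33}$, and $|X-1|\le\eta/2$ implies
$|\ln X|\le\eta$. With
$m_3=\lceil33\eta^{-2}\ln(8w^2L^2/\eta^2\delta)\rceil$ this holds at all mesh
points, except with probability $\delta/4$. Rounding to the mesh adds at most
$\eta$, by Eq.~(\ref{lip}).

The four failure probabilities add up to at most $\delta$. Otherwise
$|\hat\phi-\phi+\phi_1|\le3\eta=\epsilon/2$ throughout $Q$, which gives
Eq.~(\ref{acc}). The number of samples is at most
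\begin{equation}
RJm_1+\lceil8e^6Rm_2\rceil+Rm_3 ,
\end{equation}
and $R=O(w^2L)$. This proves Eq.~(\ref{main}). Exact sampling is not
essential. If a Markov chain delivers each sample within total variation
distance $\delta/M$ of its target, given the past, a coupling with exact
samples shows that the failure probability rises by at most $\delta$.

\section{Optimality of the Method}
\label{lower}

We now consider any procedure, possibly randomized, that knows
$\ell_\theta$, $L$ and $w$, and learns about $\nu$ only from at most $M$
samples. It must be accurate with probability at least $1-\delta$ for every
$\nu$ obeying Eq.~(\ref{lip}). It suffices to study
$\ell_\theta(x)=\theta\cdot x$ with $x\in\mathbb R^2$. This is the form taken
by the Lennard-Jones problem, with $\nu$ the density of states of its two
energy terms. For $\epsilon\le1/11$, $\delta\le1/4$ and $L$ large enough in
terms of $w$, we shall prove that \emph{every such procedure has}
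\begin{equation}
M\ge c_w\,\frac{L}{\epsilon^2}\,\ln L\,\ln\frac L\delta ,
\label{lb1}
\end{equation}
\emph{with $c_w>0$, and that a procedure which chooses its states before
seeing any sample has}
\begin{equation}
M\ge\frac{L^2}{1936\,\epsilon^2}.
\label{lb2}
\end{equation}

As in the one-parameter bounds \cite{HK24,Guo26}, we perturb the density of
states. If $d\nu'=e^{\chi}d\nu$ with $0\le\chi\le1$, the relative entropy of
one sample is
\begin{equation}
\mathcal D(p_\theta\|p'_\theta)
=\ln\bigl\langle e^{\chi-\langle\chi\rangle_\theta}\bigr\rangle_\theta
\le\bigl\langle(\chi-\langle\chi\rangle_\theta)^2\bigr\rangle_\theta ,
\label{kl}
\end{equation}
since $e^s\le1+s+s^2$ for $|s|\le1$. By the chain rule, the relative entropy
$\mathcal D$ of a complete run is the expectation, under $\nu$, of the sum of
these terms over the states visited.

To prove Eq.~(\ref{lb1}), set $\sigma^2=L/3w$, $\rho=\sqrt\sigma\ge10$ and
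$\alpha=3\epsilon$. Let $\nu$ be $e^{h(z)}$ times the standard Gaussian
measure in $z=x/\sigma$. Then
\begin{equation}
\phi(\theta)=\tfrac12\sigma^2|\theta|^2+H(\sigma\theta),\qquad
H(t)=\ln\langle e^{h(t+\zeta)}\rangle ,
\end{equation}
where $\zeta$ is a standard Gaussian vector. We build $h$ from the bump
\begin{equation}
\chi(z)=\alpha\,\frac{\ln(\rho/|z|)}{\ln(\rho/3)}\quad(3\le|z|\le\rho),
\qquad \int|\nabla\chi|^2dz=\frac{2\pi\alpha^2}{\ln(\rho/3)},
\end{equation}
with $\chi=\alpha$ for $|z|<3$ and $\chi=0$ for $|z|>\rho$. The square
$\sigma Q$ contains $K=4\lfloor\rho/10\rfloor^2$ nonoverlapping square blocks
of side $5\rho$. In each block $b$ pick a point $a_b$, independently and
uniformly in the concentric square of side $\rho$. For a set $U$ of occupied
blocks let $h(z)=\sum_{b\in U}\chi(z-a_b)$. Then $0\le h\le\alpha$ and
$|\nabla h|\le1$. Equation (\ref{lip}) holds because
$|\nabla\phi|\le\sqrt2(w+1)\sigma^2+\sigma\le L$.

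An accurate estimate reveals $U$. Since $\Pr(|\zeta|>3)=e^{-9/2}$, we have
$H\ge0.98\alpha$ at the center of a bump. For the same reason
$0\le H\le0.02\alpha$ on all block boundaries and throughout the empty
blocks. A block is therefore occupied exactly when the estimate of $H$ varies
by more than $3\epsilon/2$ over it.

Now compare $U$ with $U\cup\{b\}$, where $b\notin U$. The distribution of $z$
at the state $\theta$ has density at most $e$ with respect to that of
$\sigma\theta+\zeta$. The Gaussian Poincar\'e inequality, which bounds a
variance by the mean squared gradient \cite{BLM13}, then bounds
Eq.~(\ref{kl}) by $e\langle|\nabla\chi(\sigma\theta+\zeta-a_b)|^2\rangle$.
Averaged over $a_b$ and summed over $b\notin U$, this is at most
\begin{equation}
\kappa=\frac{2\pi e\alpha^2}{\rho^2\ln(\rho/3)}
\end{equation}
for every $\theta$. The states visited under $U$ do not depend on the points
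$a_b$ of the empty blocks. Hence, if $U$ is a uniformly chosen set of $K/2$
blocks and $b$ is uniform outside it, the mean of $\mathcal D$ is at most
$2M\kappa/K$.

Let $p\ge1/2$ and $q$ be the probabilities that the procedure reports $U$
when the truth is $U$ and $U\cup\{b\}$, respectively. Relative entropy cannot
increase when only this event is recorded, so
$\mathcal D\ge p\ln(1/q)-\ln2$ and $q\ge\frac14e^{-2\mathcal D}$. On the
other hand, given $U'=U\cup\{b\}$, the block $b$ is uniform in $U'$. The
reports $U'\setminus\{b\}$ are mutually exclusive errors, of total
probability at most $\delta$, so the mean of $q$ is at most $2\delta/K$.
Jensen's inequality gives $2\delta/K\ge\frac14e^{-4M\kappa/K}$, that is,
\begin{equation}
M\ge\frac{K\rho^2\ln(\rho/3)}{72\pi e\,\epsilon^2}\,\ln\frac{K}{8\delta}.
\end{equation}
Both $K$ and $\rho^2$ are of order $\sqrt L$, and Eq.~(\ref{lb1}) follows. It
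matches Eq.~(\ref{main}) in $L$, $\epsilon$ and $\delta$ for
$e^{-\ln^2L}\le\epsilon\le1/11$.

To prove Eq.~(\ref{lb2}), take $a\in Q$ and let $\nu$ give weight
$e^{-a\cdot x}$ to each of the five points $x=(0,0)$, $(\pm L,0)$,
$(0,\pm L)$. Obtain $\nu'$ by multiplying the weight of the origin by
$e^\alpha$, now with $\alpha=11\epsilon$. Both measures obey
Eq.~(\ref{lip}). Under $\nu$ the origin has probability at most
$e^{-L\|\theta-a\|}$, where $\|\cdot\|$ is the maximum norm.

The perturbation raises $\phi(a)$ by $\ln[(4+e^\alpha)/5]\ge\alpha/5$. At a
point of $Q$ with $\|\theta-a\|\ge1/2$ it raises $\phi$ by at most
$2\alpha e^{-L/2}$. For $L\ge10$ these changes differ by more than
$2\epsilon$, so the procedure tells $\nu$ from $\nu'$ with probability at
least $3/4$. Pinsker's inequality \cite{BLM13} then requires
$\mathcal D\ge1/2$ for every $a$. By Eq.~(\ref{kl}) one sample contributes at
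most $\alpha^2e^{-L\|\theta-a\|}$, whose average over $a\in Q$ is at most
$8\alpha^2/L^2$. As the states do not depend on $a$, we obtain
$8M\alpha^2/L^2\ge1/2$, which is Eq.~(\ref{lb2}).

\section{Application to the Lennard-Jones Fluid}
\label{appl}

It remains to verify the two properties assumed in Sec.~\ref{method}. We use
reduced units and $E=\sum_{i<j}u(r_{ij})$ with minimum image distances. Pairs
farther apart than half the box may be omitted, as in Ref.~\cite{FB00},
because this set of pairs does not change under rescaling. Let
$\tau(r)=(1+r)^{-3-\gamma}$ with $\gamma>0$, and let $C$ and $c$ denote
positive constants independent of $N$. We consider continuous potentials with
$|u|=O(\tau)$ at large $r$, with $u\ge cr^{-3-\gamma}$ at small $r$, and with
\begin{equation}
\frac19\left(r\frac{d}{dr}\right)^2u\le k_0^2\,u+C\tau
\label{pair}
\end{equation}
for some constant $k_0$.

For $u=4(r^{-12}-r^{-6})$ these conditions hold with $\gamma=3$ and
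$k_0^2=17$, since $17u$ exceeds the left side of Eq.~(\ref{pair}) by
$4(r^{-12}-13r^{-6})\ge-C\tau$. They still hold if the potential is truncated
and shifted at any $r_c\ge2^{1/6}$, which includes the
Weeks-Chandler-Andersen fluid. The shift only raises $u$, and the slope
cannot jump upwards at $r_c$. For these potentials the energy is not analytic
in $V$, so a Taylor series in the volume does not represent it once a pair
crosses $r_c$.

Divide the box, of side at least $4d$, into equal cubes of side between $d/2$
and $d\le1$, with occupation numbers $n_l$. Using
$n_ln_m\le(n_l^2+n_m^2)/2$ and the integrability of $\tau$, we have
\begin{equation}
\sum_{i<j}\tau(r_{ij})\le Cd^{-3}\sum_ln_l^2 .
\label{tail}
\end{equation}
For small $d$, the pairs that share a cube contribute at least
$cd^{-3-\gamma}\sum_ln_l(n_l-1)$ to $E$. All other pairs have $u\ge-C\tau$.
Fixing $d$ small enough, we recover the superstability bound \cite{Ruelle69}
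\begin{equation}
E+BN\ge c\sum_ln_l^2 .
\label{super}
\end{equation}
This bound is also immediate when $u\ge0$ and $u\ge c$ near the origin, so
such soft potentials need no divergent core. Since
$\partial r_{ij}/\partial\lambda=r_{ij}/3$,
Eqs.~(\ref{pair})--(\ref{super}) give
\begin{equation}
\frac{\partial^2E}{\partial\lambda^2}\le k_0^2E+C\sum_ln_l^2\le k^2(E+BN)
\end{equation}
for a suitable $k$. This is the first property.

For the second, Eq.~(\ref{super}) gives $F\ge-BN$. For the opposite bound,
divide the box into $\lceil N^{1/3}\rceil^3\le8N$ cubes and select $N$ of
them. Put one particle in each, inside the concentric cube of half the side.
These configurations have measure at least $N!\,(64N)^{-N}\ge(64e)^{-N}$.
Their interparticle distances are at least $v^{1/3}/4$, so the $n_l$ are
bounded and $E\le CN$ by Eq.~(\ref{tail}). Hence $\beta F\le CN$, uniformly
on compact sets of states.

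Equation (\ref{main}) therefore applies to all these systems once the box is
larger than $4d$, in any compact region of the phase diagram. The region may
contain the critical point and the triple point. For the full Lennard-Jones
potential one may simply take $\theta=(\beta v^{-4},\beta v^{-2})$ and
$\ell_\theta=\theta\cdot(-4C_0,4C_1)$, where $C_0=\sum r_{ij}^{-12}$ and
$C_1=\sum r_{ij}^{-6}$ are evaluated at $v=1$. Only the two numbers recorded
in Ref.~\cite{FB00} are then needed from each sample.

The uniform error bound carries over to the double tangent construction. Let
$F$ now include the ideal part, and let $I_l$ and $I_g$ be liquid and gas
intervals of volume within the region, separated by $N\Delta v$. The
coexistence pressure is the zero of
\begin{equation}
\inf_{V\in I_g}(F+PV)-\inf_{V\in I_l}(F+PV).
\end{equation}
This function increases with $P$ at a rate of at least $N\Delta v$. By
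Eq.~(\ref{acc}), using the estimated free energy changes it by at most
$\epsilon k_BT$. Hence, at all temperatures in the region simultaneously,
\begin{equation}
|\hat P-P|\le\frac{\epsilon\,k_BT}{N\Delta v}
=O\!\left(\frac{k_BT}{\Delta v}\,\frac{\ln N}{\sqrt{NM}}\right).
\end{equation}
The last form holds at fixed $\delta$, for $M$ between $CN\ln^2N$ and any
fixed power of $N$. Apart from the logarithm, it has the scaling of the usual
error in one intensive average measured with all $M$ samples at a single
state.

\section{Conclusions}

The free energy surface in temperature and density can be determined from
order $N\ln^2N/\epsilon^2$ canonical samples, and this order is optimal. With
states fixed in advance, the same guarantee takes at least order
$N^2/\epsilon^2$. The gain comes from coordinates in which the logarithm of
the Boltzmann factor is convex, from an adaptive placement of the states, and
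from unbiased estimates along the links between them.

These statements count independent samples. They do not bound the time needed
to equilibrate, which can be long at coexistence. The lower bounds refer to
the worst density of states, and a particular fluid with a smooth free energy
may need less. Hard cores and discontinuous potentials are not covered. The
constants are large and have not been optimized, and we report no
simulations, so the system size at which the method becomes advantageous in
practice remains to be determined.

\end{document}
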